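# The price of dependence in the estimation of a Markov transition density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the transition density of a homogeneous Markov chain from one trajectory of length $n$, the loss being the squared Hellinger distance averaged over the visited states. The known risk bound for a general linear model of dimension $D$ is of order $(D/n)\log n$. We show that the correct factor is the logarithm of the mixing time $\tau$: for the worst such model, the minimax risk is of order $(D/n)\log(1+\tau\wedge(n/D))$. We also determine this risk for every rate of $\beta$-mixing. Geometric mixing costs $\log\log(n/D)$ and polynomial mixing costs $\log(n/D)$. The upper bounds extend to a general model selection theorem, for an estimator that uses no information on mixing and needs no lower bound on the stationary density. For Vapnik–Chervonenkis classes, in contrast, the cost can be of order $\tau$.

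## 1. Introduction.

We observe $X_0,\dots,X_n$, the beginning of a time-homogeneous Markov chain on a measurable space $\mathbb X$. From a state $x$, the next state has a density $s(x,\cdot)$ with respect to a given $\sigma$-finite measure $\mu$. The problem is to recover $s$ on a product set $A=A_1\times A_2$.

Adaptive estimators of $s$ were built by Clémençon (2000), Lacour (2007), Akakpo and Lacour (2011) and Birgé (2013). Their risk bounds involve quantities such as a lower bound on the stationary density or on the iterated transition densities. Sart (2014) removed these quantities by working with the loss

$$H^2(f,f')=\frac1{2n}\sum_{i=0}^{n-1}\int\Big(\sqrt{f(X_i,y)}-\sqrt{f'(X_i,y)}\Big)^2d\mu(y).$$

His general theorem assumes only that the $X_i$ have bounded densities with respect to a known probability $\nu$ on $A_1$. Let $d$ be the distance of $\mathbb L^2(A,\nu\otimes\mu)$, and let $\mathbb V$ be a countable collection of finite-dimensional subspaces, with weights such that $\sum_V e^{-\Delta(V)}\le1$. He builds an estimator satisfying

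$$C\,\mathbb E\big[H^2(s\mathbf 1_A,\hat s)\big]\le\inf_{V\in\mathbb V}\Big\{d^2(\sqrt s,V)+\frac{\Delta(V)+\dim(V)\log n}{n}\Big\}.\tag{1}$$

For independent observations, the theory of Le Cam and Birgé gives such a bound without the logarithm (Birgé, 2006). Sart leaves open whether the logarithms in his bounds are needed. They persist in the extension of his histogram procedure to controlled chains by Banerjee, Rao and Honnappa (2025).

The question is what dependence costs. The classical argument treats a chain with mixing time $\tau$ as $n/\tau$ independent observations, which replaces $\log n$ by $\tau$. In least squares regression, Ziemann and Tu (2022) and Ziemann et al. (2024) moved the mixing time into a burn-in or second-order term, under norm-equivalence conditions on the model. In the other direction, logarithmic losses are known to occur in regression with adaptively chosen designs that do not mix (Lai and Wei, 1982; Lattimore, 2023). To our knowledge, the cost of a given mixing time has not been determined for general models.

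We prove that **this cost is $\log\tau$**. In (1), the factor $\log n$ can be replaced by $\log(1+\tau\wedge(n/\dim V))$, up to a remainder that is negligible in the usual situations and absent for a single model. The estimator does not depend on $\tau$. A lower bound shows that this factor is optimal for all $n$, $\dim V$ and $\tau$. In particular, the logarithm in (1) cannot be removed, even for stationary chains whose $\beta$-mixing coefficients decay at an arbitrarily fast polynomial rate.

The upper bound separates two tasks. Mixing is only used to locate $s$ in a ball whose radius is about $\sqrt\tau$ times too large. Inside this ball, a martingale argument that requires no mixing pays the logarithm of a ratio of volumes, that is, $D\log\tau$. Volume ratios behave in the same way for every norm, and this is why the stationary density need not be bounded from below. For the lower bound, we let the state of the chain record the outcomes of recent transitions. The Bayes predictor of the next transition is then itself a transition density, which can be added to the model.

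Several tools are borrowed. The test statistic is that of Baraud and Birgé (2018), with a correction for the mass as in Sart (2021). Posterior distributions built from robust tests are due to Baraud and Birgé (2020) and Baraud (2024), and our localization follows Zhang (2006) and Catoni (2007). Learning a prior on part of the sample goes back at least to Berger and Pericchi (1996). Han, Jana and Wu (2023) embedded a sequential prediction problem in a Markov chain to obtain a lower bound for a different risk.

Section 2 deals with a single model and Section 3 with model selection. Section 4 contains the lower bounds and the resulting minimax rates. All proofs are in Section 5.

Throughout, $n\ge3$, $P$ is the transition kernel and $\mathcal F_i=\sigma(X_0,\dots,X_i)$. The total variation distance is $\|Q-Q'\|_{TV}=\sup_E|Q(E)-Q'(E)|$. For a probability $\gamma$ and a finite measure $\pi$, we write $K(\gamma,\pi)=\int\log(d\gamma/d\pi)\,d\gamma$. The letters $c,C$ denote positive universal constants whose values may vary.

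## 2. Estimation on a single model.

**2.1. Models.** Put $\|f\|_x^2=\int f^2(x,y)\,d\mu(y)$. Let $\mathcal R$ be the convex set of measurable functions $f\ge0$ that vanish outside $A$ and satisfy $\|f\|_x\le1$ for all $x$. It contains $g=\sqrt s\,\mathbf 1_A$, and $\|f-g\|_x^2\le2$ for $f\in\mathcal R$. For $B\subset\{0,\dots,n-1\}$, set

$$L_B(f)=\sum_{i\in B}\|f-g\|_{X_i}^2 .$$

We omit $B$ when it is the whole set, so that $L(f)=2nH^2(s\mathbf 1_A,f^2)$. We also set $\bar L(f)=\mathbb E[L(f)]$.

A *model* is a jointly measurable family $(f_\theta)_{\theta\in\Theta}$ of elements of $\mathcal R$, together with a finite non-zero measure $\pi$ on $\Theta$. We write $\theta$ for $f_\theta$ in the arguments of functionals. For $D\ge0$ and $r\ge D\vee1$, the model is said to have *complexity $(r,D)$* if

$$\int\big(1+\bar L(\theta)/r\big)^{-D}d\pi(\theta)\le e^{r}\,\pi(\bar L\le r).\tag{2}$$

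This condition depends on the chain, but $r$ and $D$ are never used by the estimator. For $D=0$ it bounds the global mass of a ball from below. For $D>0$ it is a local condition of doubling type.

Linear spaces are handled under the following assumption, which is implied by that of Sart.

**Assumption 1.** *There are a known probability $\nu$ on $A_1$ and a possibly unknown $\kappa\ge1$ such that $\sum_{i=1}^{n-1}\mathbb P(X_i\in E)\le n\kappa\,\nu(E)$ for all measurable $E\subset A_1$.*

Let $V$ be a subspace of $\mathbb L^2(A,\nu\otimes\mu)$ of dimension $D\ge1$. Choose versions of the elements of a basis with $\|\cdot\|_x<\infty$ for all $x$, and extend them by $0$ outside $A$. We turn $V$ into a model by setting

$$\Theta=V,\qquad f_u=\frac{u_+}{1\vee\|u_+\|_x},\qquad d\pi(u)=e^{-n\,d^2(u,f_u)}\,du,\tag{3}$$

where $du$ is Lebesgue measure on $V$.

**Proposition 1.**

*(a) A finite set $S\subset\mathcal R$, with counting measure, has complexity $(1+\min_S\bar L+\log|S|,\;0)$.*

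*(b) Let $\Theta\subset\mathbb R^D$ be bounded and convex with non-empty interior, let $\theta\mapsto f_\theta\in\mathcal R$ be affine, and let $\pi$ be Lebesgue measure. For every $\theta_0\in\Theta$, the model has complexity $(8\bar L(\theta_0)+8D,\;D)$.*

*(c) Under Assumption 1, the model (3) has complexity $(16\kappa n\,d^2(g,V)+2D\log(54\kappa),\;D)$.*

*(d) Suppose that $\kappa^{-1}\nu\le n^{-1}\sum_{i<n}\mathbb P(X_i\in\cdot)\le\kappa\nu$ on $A_1$, and let $D\ge1$. Let $S\subset\mathcal R$ be a finite set with at most $t^D$ points in every $d$-ball of radius $t\sqrt{D/n}$, for all $t\ge2$. With counting measure, it has complexity $(\kappa n\,d^2(g,S)+2D\log(4\kappa),\;D)$.*

Cases (a) and (b) require nothing of the chain. Case (d) covers nonlinear models of bounded metric dimension.

**2.2. The procedure.** For $u,v\in\mathcal R$, with the convention $0/0=0$, define

$$T_B(u,v)=\frac1{24}\sum_{i\in B}\Big[\frac{v-u}{v+u}(X_i,X_{i+1})-\frac{\|v\|_{X_i}^2-\|u\|_{X_i}^2}{4}\Big].$$

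This statistic is bounded and antisymmetric, and positive values favour $v$. We associate with a model the probability $\rho_B[\pi]$ on $\Theta$ given by

$$d\rho_B[\pi](\theta)\;\propto\;\Big(\int e^{T_B(\theta,\theta')}\,d\pi(\theta')\Big)^{-1}d\pi(\theta).$$

The estimator is $\hat s=\big(\int f_\theta\,d\rho_B[\pi](\theta)\big)^2$ with $B=\{0,\dots,n-1\}$. It has no tuning parameter.

**2.3. A measure of dependence.** Let $N=\lfloor n/3\rfloor$, $B_-=\{0,\dots,N-1\}$ and $B_+=\{n-N,\dots,n-1\}$. Call a pair $\tau\ge1$, $\zeta\ge0$ *admissible* if, for each $B\in\{B_-,B_+\}$, there is a random variable $\zeta_B\ge0$ with $\mathbb E[\zeta_B]\le\zeta$ such that

$$\mathbb E\exp\Big[-\sum_{i\in B}w(X_i)+\frac1\tau\Big(\sum_{i=0}^{n-1}\mathbb E[w(X_i)]-\zeta_B\Big)\Big]\le e\tag{4}$$

for all measurable $w:\mathbb X\to[0,1]$. Only the lower tails of additive functionals are involved. Define the non-increasing function

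$$\tau_n(r)=\inf\{\tau+\zeta/r:\ (\tau,\zeta)\text{ admissible}\}.$$

We compare it with three usual quantities. The mixing time is

$$t_{\rm mix}=\inf\Big\{q\ge1:\ \sup_{x,x'}\|P^q(x,\cdot)-P^q(x',\cdot)\|_{TV}\le\tfrac12\Big\}.$$

For a stationary chain with law $\Phi$, the relaxation time $t_{\rm rel}$ is the least $q\ge1$ such that $P^q$ has norm at most $1/2$ on the centred functions of $\mathbb L^2(\Phi)$. The $\beta$-mixing coefficients are $\beta_q=\int\|P^q(x,\cdot)-\Phi\|_{TV}\,d\Phi(x)$.

**Proposition 2.** *For every chain and every initial law,*

$$\tau_n(r)\le 1+n/r\qquad\text{and}\qquad\tau_n(r)\le1250\,t_{\rm mix}.$$

*For a stationary chain, moreover,*

$$\tau_n(r)\le100\,t_{\rm rel}\qquad\text{and}\qquad\tau_n(r)\le\inf_{q\ge1}\{20q+n\beta_q/r\}.$$

**2.4. A risk bound.**

**Theorem 3.** *If the model has complexity $(r,D)$, then*

$$\mathbb E\big[H^2(s\mathbf 1_A,\hat s)\big]\le C\,\frac{r+D\log\tau_n(r)}{n}.$$

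Dependence thus enters only through a logarithm, and it does not multiply the approximation term. For a convex model as in Proposition 1(b), with $D\le n$, every chain satisfies

$$c\,\mathbb E\big[H^2(s\mathbf 1_A,\hat s)\big]\le\inf_{\theta}\mathbb E\big[H^2(s\mathbf 1_A,f_\theta^2)\big]+\frac Dn\log\Big(1+t_{\rm mix}\wedge\frac nD\Big).$$

For $D=0$, dependence costs nothing. Case (a) then gives a bound in terms of global entropy, which also follows from the selection rule of Sart (2014, Section 4.1). The price of dependence is the price of passing from global to local entropy.

## 3. A general model selection theorem.

**3.1. The procedure.** Let $(\Theta_m,\pi_m)_{m\in\mathcal M}$ be a countable collection of models, with weights such that $\sum_me^{-\Delta(m)}\le1$. A direct penalty for a model of dimension $D$ would have to be of order $D\log\tau_n$, which is unknown. We avoid penalties by learning a normalized prior on another part of the trajectory.

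On the disjoint union of the $\Theta_m$, define

$$\Pi_\pm=\sum_{m\in\mathcal M}e^{-\Delta(m)}\rho_{B_\pm}[\pi_m].$$

Let $B'=\{N,\dots,n-1\}$ and

$$\hat g_i=\int f_\theta\,d\rho_{B_-}[\Pi_+](\theta)\quad\text{for }i\in B_-,\qquad\hat g_i=\int f_\theta\,d\rho_{B'}[\Pi_-](\theta)\quad\text{for }i\in B'.$$

The first third of the trajectory is thus fitted with a prior learnt on the last third, and the rest with a prior learnt on the first third. To merge the two fits into one function, set

$$Q(\theta)=\sum_{i=0}^{n-1}\|f_\theta-\hat g_i\|^2_{X_i},\qquad d\rho^\star\propto e^{-Q}\,d\Pi_-,\qquad\tilde s=\Big(\int f_\theta\,d\rho^\star(\theta)\Big)^2.$$

**3.2. An oracle inequality.** Let $b_n$ be the total variation distance between the law of $(X_N,X_{n-N})$ and the product of its marginals. Let $I_n$ be the mutual information between these two states, and put

$$\varepsilon_n=b_n\wedge(I_n/n).$$

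**Theorem 4.** *For every $m\in\mathcal M$ and every complexity $(r,D)$ of the model $m$,*

$$c\,\mathbb E\big[H^2(s\mathbf 1_A,\tilde s)\big]\le\frac{r+\Delta(m)+D\log\tau_n(r)}{n}+\varepsilon_n.$$

Proposition 1(c) gives at once the counterpart of (1).

**Corollary 1.** *Under Assumption 1, the estimator built on the models (3), $V\in\mathbb V$, satisfies*

$$c\,\mathbb E\big[H^2(s\mathbf 1_A,\tilde s)\big]\le\inf_{V\in\mathbb V}\Big\{\kappa\,d^2(\sqrt s,V)+\frac{\Delta(V)+\dim(V)\log\big(2\kappa\,\tau_n(\dim V)\big)}{n}\Big\}+\varepsilon_n.$$

The estimator depends neither on $\kappa$ nor on the mixing properties of the chain. The spaces $V$ are arbitrary: no comparison between norms on $V$ and no relation between $\dim V$ and $n/\tau$ is required.

The remainder is small in two different situations.

- We have $b_n\le2^{-\lfloor N/t_{\rm mix}\rfloor}$, so $\varepsilon_n\le1/n$ as soon as $t_{\rm mix}\le cn/\log n$. For a stationary chain, $b_n\le\beta_N$.
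- If $s(x,y)\le M\psi(y)$ on $\mathbb X^2$ for some probability density $\psi$, then $I_n\le\log M$ by the data processing inequality. No mixing is needed here.

Whenever $\varepsilon_n=O(n^{-1}\log n)$, Corollary 1 is at least as good as (1), up to constants. For a given uniformly ergodic chain, it gives the bound known for independent data.

We do not know whether $\varepsilon_n$ can be dropped altogether. Like the general procedure of Sart, ours is meant to identify what is statistically possible, and we make no claim about its computational cost.

## 4. Lower bounds.

In this section, $\mathbb X=[0,1]$, $A=[0,1]^2$, $\mu$ and $\nu$ are Lebesgue measure, and all chains are stationary.

**4.1. Linear models.**

**Theorem 5.** *Let $4\le D\le n$ and $\tau\ge2$ be integers. There are a linear space $V\subset\mathbb L^2([0,1]^2)$ of dimension at most $D$ and a family $\mathcal S$ of transition densities with the following properties.*

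*(i) For each $s\in\mathcal S$, $\sqrt s\in V$ and the invariant law $\Phi$ has a density bounded by $2$.*

*(ii) For each $s\in\mathcal S$, $P^\tau(x,\cdot)=\Phi$ for all $x$, and $\beta_q\le\tau D/(2n)$ for all $q\ge1$.*

*(iii) Every estimator $\hat s$ satisfies*

$$\sup_{s\in\mathcal S}\mathbb E\big[H^2(s,\hat s)\big]\ge c\,\frac Dn\log\Big(1+\tau\wedge\frac nD\Big).$$

These chains forget their initial state completely after $\tau$ steps, so the bound applies to all the usual notions of mixing time.

**4.2. Minimax rates.** For a class $\mathcal C$ of stationary chains, let

$$\mathfrak R(n,D,\mathcal C)=\sup_{\dim V\le D}\ \inf_{\hat s}\ \sup\ \mathbb E\big[H^2(s,\hat s)\big].$$

The inner supremum runs over the chains of $\mathcal C$ with $\sqrt s\in V$ and invariant density at most $2$. The symbol $\asymp$ denotes equality up to universal constants.

**Corollary 2.** *Let $4\le D\le n$.*

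*(a) For every integer $\tau\ge2$, if $\mathcal C$ is defined by $t_{\rm mix}\le\tau$, or by $t_{\rm rel}\le\tau$, then*

$$\mathfrak R(n,D,\mathcal C)\asymp\frac Dn\log\Big(1+\tau\wedge\frac nD\Big).$$

*(b) Let $(\bar\beta_q)_{q\ge1}$ be a non-increasing sequence in $[0,1]$, and let $q^\star=\min\{q\ge1:\bar\beta_q\le qD/n\}$. If $q^\star\ge2$ and $\mathcal C$ is defined by $\beta_q\le\bar\beta_q$ for all $q$, then*

$$\mathfrak R(n,D,\mathcal C)\asymp\frac Dn\log q^\star.$$

*For each $V$, the estimator of Section 2.2 attains all these upper bounds simultaneously.*

For large $n/D$ and fixed $b>0$, this gives the following orders of magnitude.

| Condition on the chain | $(n/D)\,\mathfrak R$ |
|---|---|
| $t_{\rm mix}\le\tau$ or $t_{\rm rel}\le\tau$, with $2\le\tau\le n/D$ | $\log\tau$ |
| $\beta_q\le e^{-q}$ | $\log\log(n/D)$ |
| $\beta_q\le q^{-b}$ | $(1+b)^{-1}\log(n/D)$ |
| none | $\log(n/D)$ |

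These rates concern the worst model of a given dimension, which is what governs a general theorem such as (1). Particular models may do better.

**4.3. Vapnik–Chervonenkis classes.** For independent data, a VC-subgraph class of dimension $D$ can be estimated at the rate $D/n$ up to a logarithm (Baraud and Birgé, 2018). One may ask whether this dimension can replace (2) in Theorem 3. It cannot.

**Proposition 6.** *Let $4\le D\le n$ and $\tau\ge2$ be integers. There is a family $\mathcal S$ of transition densities, of VC-subgraph dimension at most $D$, such that $t_{\rm mix}\le\tau$ for each $s\in\mathcal S$ and*

$$\inf_{\hat s}\sup_{s\in\mathcal S}\mathbb E\big[H^2(s,\hat s)\big]\ge c\,\Big(\frac{\tau D}{n}\wedge1\Big).$$

## 5. Proofs.

**5.1. Proof of Theorem 3.** Put $a=1/192$. Below, $B$ is an interval of integers contained in $\{0,\dots,n-1\}$.

**Claim 1.** *For $u,v\in\mathcal R$, the variable*

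$$M_B(u,v)=\exp\big(2T_B(u,v)+aL_B(v)-L_B(u)/8\big)$$

*satisfies $\mathbb E[M_B(u,v)\mid\mathcal F_{\min B}]\le1$.*

*Proof.* Let $z=(u+v)/2$, $\delta=(v-u)/2$ and $\psi=\delta/z\in[-1,1]$. Pointwise,

$$g^2\psi-\frac{v^2-u^2}4=\psi\,(g^2-z^2)=2\delta(g-z)+\psi(g-z)^2\le(g-u)^2-\delta^2 .$$

Since $u\le2z$, we also have $g|\psi|\le|g-u|+2|\delta|$, and therefore $g^2\psi^2\le2(g-u)^2+8\delta^2$.

Let $t_i$ be the bracket in the definition of $T_B$. The function $\psi$ vanishes outside $A$, and $e^x\le1+x+\frac34x^2$ for $|x|\le1$. With all norms taken at $X_i$, we obtain

$$\log\mathbb E\big[e^{t_i/12}\mid\mathcal F_i\big]\le\frac1{12}\Big(\frac98\|u-g\|^2-\frac12\|\delta\|^2\Big).$$

Now $\|v-g\|^2\le2\|u-g\|^2+8\|\delta\|^2$, so the right-hand side is at most $\frac18\|u-g\|^2-a\|v-g\|^2$. Successive conditioning proves the claim. ∎

The next claim is deterministic.

**Claim 2.** *Let $\rho=\rho_B[\pi]$, let $\gamma$ be a probability with a bounded density with respect to $\pi$, and set*

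$$\Gamma=K(\gamma,\pi)+\frac1{16}\int L_B\,d\gamma+\int\log\Big(\int\sqrt{M_B(\theta_0,\theta)}\;e^{-aL_B(\theta)/4}\,d\pi(\theta)\Big)d\gamma(\theta_0).$$

*Then $K(\gamma,\rho)\le2\Gamma$ and $\int L_B\,d\rho\le8\Gamma/a$.*

*Proof.* For a bounded function $h\ge0$, put

$$Z_h(\theta_0)=\int e^{T_B(\theta_0,\theta)+h(\theta)}d\pi(\theta),\qquad\Gamma_h=K(\gamma,\pi)+\int\log Z_h\,d\gamma .$$

Then $\Gamma_0\le\Gamma_h$, and $\Gamma=\Gamma_h$ for $h=aL_B/4$. Jensen's inequality and the antisymmetry of $T_B$ give

$$\log Z_0(\theta)\ge-\int T_B(\theta_0,\theta)\,d\gamma(\theta_0)-K(\gamma,\pi).$$

The map $\phi\mapsto\log\int e^\phi d\pi$ is convex. Consequently,

$$\log\int\frac{e^h}{Z_0}\,d\pi\le K(\gamma,\pi)+\log\int\exp\Big(h(\theta)+\int T_B(\theta_0,\theta)\,d\gamma(\theta_0)\Big)d\pi(\theta)\le\Gamma_h.\tag{5}$$

Let $\mathcal Z=\int Z_0^{-1}d\pi$ be the normalizing constant of $\rho$. By the definition of $\rho$,

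$$0\le K(\gamma,\rho)=\Gamma_0+\log\mathcal Z .$$

Inequality (5) with $h=0$ gives $\log\mathcal Z\le\Gamma_0$, whence $K(\gamma,\rho)\le2\Gamma_0\le2\Gamma$. Moreover,

$$\int h\,d\rho\le\log\int e^h\,d\rho\le\Gamma_h-\log\mathcal Z\le\Gamma_h+\Gamma_0\le2\Gamma_h .$$

Taking $h=aL_B/4$ ends the proof. ∎

**Claim 3.** *Suppose that the model has complexity $(r,D)$ and that $B$ contains $B_-$ or $B_+$. Let $\gamma$ be the normalized restriction of $\pi$ to $\{\bar L\le r\}$. Then*

$$\mathbb E[\Gamma]\le10r+D\log\tau_n(r).$$

*Proof.* Fix an admissible pair $(\tau,\zeta)$. Inequality (4) remains true when its block is enlarged to $B$, and we denote the corresponding variable by $\zeta_B$. Apply it to $w(x)=\frac a2\|f_\theta-g\|_x^2$. It shows that

$$W(\theta)=\exp\Big[-\frac a2L_B(\theta)+\frac1\tau\Big(\frac a2\bar L(\theta)-\zeta_B\Big)\Big]$$

has expectation at most $e$. Put $y(\theta)=(a\bar L(\theta)/2-\zeta_B)_+/(2\tau)$. Considering separately the cases $y>0$ and $y=0$, we get

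$$e^{-aL_B(\theta)/4}\le\sqrt{1\vee W(\theta)}\;e^{-y(\theta)}.$$

Since $\bar L\le384\,\zeta_B+768\,\tau y$ and $\tau\ge1$,

$$1+\bar L/r\le769\,(\tau+\zeta_B/r)(1+y/r).$$

As $D\le r$, we have $(1+y/r)^D\le e^y$. It follows that

$$e^{-aL_B(\theta)/4}\le\big[769(\tau+\zeta_B/r)\big]^D\,\sqrt{1\vee W(\theta)}\;\big(1+\bar L(\theta)/r\big)^{-D}.$$

The first factor does not depend on $\theta$. By Claim 1 and the Cauchy–Schwarz inequality,

$$\mathbb E\sqrt{M_B(\theta_0,\theta)\,(1\vee W(\theta))}\le\sqrt{1+e}\le2 .$$

Two applications of Jensen's inequality now give, for every $\theta_0$,

$$\mathbb E\log\int\sqrt{M_B(\theta_0,\theta)}\,e^{-aL_B(\theta)/4}d\pi(\theta)\le D\log\big[769(\tau+\zeta/r)\big]+\log\Big(2\int(1+\bar L/r)^{-D}d\pi\Big).$$

Finally, $K(\gamma,\pi)=-\log\pi(\bar L\le r)$ and $\mathbb E\int L_B\,d\gamma\le r$. By (2),

$$\mathbb E[\Gamma]\le r+\frac r{16}+\log2+7D+D\log(\tau+\zeta/r).$$

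Use $r\ge D\vee1$ and take the infimum over admissible pairs. ∎

By convexity, $2nH^2(s\mathbf 1_A,\hat s)\le\int L\,d\rho_B[\pi]$ for $B=\{0,\dots,n-1\}$. Theorem 3 follows from Claims 2 and 3. ∎

**5.2. Proof of Theorem 4.** Let $R=r+\Delta(m)+D\log\tau_n(r)$, and let $\gamma$ be the normalized restriction of $\pi_m$ to $\{\bar L\le r\}$. Note that $\gamma$ is deterministic. Claims 2 and 3, applied on $B_-$ and on $B_+$, give

$$\mathbb E\,K(\gamma,\Pi_\pm)=\Delta(m)+\mathbb E\,K\big(\gamma,\rho_{B_\pm}[\pi_m]\big)\le20R.\tag{6}$$

*The block $B'$.* The measure $\Pi_-$ is $\mathcal F_N$-measurable and has mass at most $1$. By Claim 1, for every $\theta_0$,

$$\mathbb E\int\sqrt{M_{B'}(\theta_0,\theta)}\,d\Pi_-(\theta)\le1.$$

Apply Claim 2 to $\Pi_-$ and $B'$. By Jensen's inequality, the last term of $\Gamma$ has non-positive expectation. Together with (6), this gives $\mathbb E[\Gamma]\le21R$. By convexity,

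$$\mathbb E\sum_{i\in B'}\|\hat g_i-g\|_{X_i}^2\le CR.$$

*The block $B_-$.* Let $Y_-=(X_0,\dots,X_N)$ and $Y_+=(X_{n-N},\dots,X_n)$, and let $\mathbb P'$ be the product of their laws. By the Markov property, the joint law of $(Y_-,Y_+)$ is at total variation distance $b_n$ from $\mathbb P'$, and its Kullback–Leibler divergence from $\mathbb P'$ is $I_n$.

The measure $\Pi_+$ is a function of $Y_+$, and $M_{B_-}$ is a function of $Y_-$. By Claim 1, the variable

$$U(\theta_0)=\int\sqrt{M_{B_-}(\theta_0,\theta)}\,d\Pi_+(\theta)$$

therefore satisfies $\mathbb E'[U(\theta_0)]\le1$.

Put $S=\sum_{i\in B_-}\|\hat g_i-g\|_{X_i}^2$. The bounds (6) and $\mathbb E\int L_{B_-}d\gamma\le r$ each involve only one of the two marginal laws. The argument used for $B'$ thus gives $\mathbb E'[S]\le CR$. As $0\le S\le2N$,

$$\mathbb E[S]\le CR+2Nb_n.$$

Alternatively, the Donsker–Varadhan inequality gives $\mathbb E\log U(\theta_0)\le I_n+\log\mathbb E'[U(\theta_0)]\le I_n$. Claim 2, used directly under $\mathbb P$, then yields $\mathbb E[S]\le C(R+I_n)$.

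Adding the two blocks, we find that $\Lambda=\sum_{i<n}\|\hat g_i-g\|^2_{X_i}$ satisfies

$$\mathbb E[\Lambda]\le C(R+n\varepsilon_n).\tag{7}$$

*Merging.* The probability $\rho^\star$ minimizes $\rho\mapsto\int Q\,d\rho+K(\rho,\Pi_-)$. Also $K(\rho^\star,\Pi_-)\ge0$, because $\Pi_-$ has mass at most $1$. Hence

$$\int Q\,d\rho^\star\le\int Q\,d\gamma+K(\gamma,\Pi_-).$$

Since $L\le2\Lambda+2Q$ and $Q\le2\Lambda+2L$,

$$2nH^2(s\mathbf 1_A,\tilde s)\le\int L\,d\rho^\star\le6\Lambda+4\int L\,d\gamma+2K(\gamma,\Pi_-).$$

Take expectations and use (6) and (7). ∎

**5.3. Proof of Proposition 1.** Part (a) is immediate.

*Part (c).* For each $x$, the function $f_u(x,\cdot)$ is the projection of $u(x,\cdot)$ onto the non-negative part of the unit ball of $\mathbb L^2(\mu)$. Let $\omega(u)=n\,d^2(u,f_u)$. Then $\sqrt\omega$ is a multiple of the distance to a convex set, so it is convex. Moreover $\omega(u)\ge n(d(u,0)-1)_+^2$, so $\pi$ is finite. Define

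$$F(u)=\sum_{i=1}^{n-1}\mathbb E\|u-g\|_{X_i}^2+\omega(u).$$

The function $\sqrt F$ is finite and convex on $V$. Projections are contractions, and the term $i=0$ of $\bar L$ is at most $2$. This gives the first of the inequalities

$$\bar L+\omega\le F+2,\qquad F\le2\bar L+(2\kappa+1)\omega\le3\kappa(\bar L+\omega).\tag{8}$$

The second follows from the triangle inequality and Assumption 1. Here $\bar L(u)$ means $\bar L(f_u)$.

Let $u_0$ be the projection of $g$ onto $V$, so that $F(u_0)\le2\kappa n\,d^2(g,V)$. Set

$$r_0=8\kappa n\,d^2(g,V)+D\log(54\kappa),\qquad r=2r_0,\qquad v_0=\operatorname{vol}(F\le r_0).$$

Then $F(u_0)\le r_0/4$ and $0<v_0<\infty$. For $t\ge1$, the convexity of $\sqrt F$ shows that the homothety with centre $u_0$ and ratio $1/(2\sqrt t)$ maps $\{F\le tr_0\}$ into $\{F\le r_0\}$. Therefore

$$\operatorname{vol}(F\le tr_0)\le(2\sqrt t)^Dv_0.$$

Summing over the sets $\{4^jr_0<F\le4^{j+1}r_0\}$, $j\ge0$, we get

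$$\int(1+F/r_0)^{-D}du\le(1+2\cdot4^D)\,v_0\le9^Dv_0.$$

Since $r\ge D$, we have $e^{-\omega}\le(1+\omega/r)^{-D}$. With (8), this gives

$$\int(1+\bar L/r)^{-D}d\pi\le\int\Big(1+\frac{F}{6\kappa r_0}\Big)^{-D}du\le(54\kappa)^Dv_0\le e^{r_0}v_0.$$

On $\{F\le r_0\}$, we have $\bar L\le r_0+2\le r$ and $\omega\le r_0$. Thus $\pi(\bar L\le r)\ge e^{-r_0}v_0$, and (2) follows.

*Part (b).* Repeat the argument on $\Theta$ with $F=\bar L$, $\omega=0$, $\kappa=1$, $u_0=\theta_0$ and $r_0=4\bar L(\theta_0)+4D$. Note that $\log54\le4$. The homotheties map $\Theta$ into itself, and $v_0>0$ because $F$ is bounded on $\Theta$.

*Part (d).* Summing over dyadic shells around $g$ gives

$$\sum_{f\in S}\Big(1+\frac{n\,d^2(f,g)}{D}\Big)^{-D}\le2^D+\sum_{j\ge1}2^{(j+1)D}4^{-jD}\le4^D.$$

As $\bar L(f)\ge n\,d^2(f,g)/\kappa$, the left-hand side of (2) is at most $(4\kappa r/D)^D$. This is at most $e^r$, because $r\ge2D\log(4\kappa)$ and $\log x\le x/2$. Finally, $\{\bar L\le r\}$ contains the point of $S$ closest to $g$. ∎

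**5.4. Proof of Proposition 2.** The estimates below are of a standard kind; see Paulin (2015) for related ones. We use $N\ge n/5$. The pairs $(1,n)$ and $(n,0)$ are always admissible, and the first of them gives $\tau_n(r)\le1+n/r$. Fix $B\in\{B_-,B_+\}$ and $w:\mathbb X\to[0,1]$.

*Mixing time.* Suppose that $t=t_{\rm mix}$ is finite. There is an invariant law $\Phi$ with $\|P^i(x,\cdot)-\Phi\|_{TV}\le2^{-\lfloor i/t\rfloor}$. Put $p=\int w\,d\Phi$ and $S_k=\sum_{i<k}w(X_i)$. Then

$$|\mathbb E_xS_k-kp|\le2t\quad\text{for all }x\text{ and }k.$$

Suppose that $p>0$ and take $k=\lceil4t/p\rceil\le5t/p$. Then $2t\le\mathbb E_xS_k\le7t$ for all $x$, and the Markov property gives $\mathbb E_xS_k^2\le14t\,\mathbb E_xS_k$. By the Paley–Zygmund inequality, $\mathbb P_x(S_k\ge1)\ge1/28$. Hence $\mathbb E_xe^{-S_k}\le e^{-1/50}$ for all $x$. Iterating over $\lfloor N/k\rfloor$ consecutive blocks, we get

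$$\mathbb E\exp\Big(-\sum_{i\in B}w(X_i)\Big)\le\exp\Big(\frac1{50}-\frac{np}{1250\,t}\Big).$$

This also holds when $p=0$. Since $\sum_{i<n}\mathbb E[w(X_i)]\le np+2t$, the pair $(1250t,0)$ is admissible.

From now on the chain is stationary with law $\Phi$, and $p=\int w\,d\Phi$. Given $q$, choose times $i_0<\dots<i_J$ in $B$ spaced by $q$, with $J=\lfloor(N-1)/q\rfloor$. If $J=0$, then $n\le5q$ and the pair $(n,0)$ suffices. Otherwise $J\ge N/(2q)\ge n/(10q)$.

*Relaxation time.* Take $q=t_{\rm rel}$. Let $h\in\mathbb L^2(\Phi)$ and $f=e^{-w}h$. With norms and variances taken under $\Phi$,

$$\|P^qf\|^2\le\|f\|^2-\tfrac34\operatorname{var}f,\qquad\|h\|^2\ge\|f\|^2+2\int wf^2d\Phi,\qquad p\|f\|^2\le2\int wf^2d\Phi+3\operatorname{var}f.$$

The last inequality comes from $(\int f\,d\Phi)^2\le2f^2+2(f-\int f\,d\Phi)^2$, integrated against $w\,d\Phi$. Together they give $\|h\|^2\ge(1+p/4)\|P^qf\|^2$. The operator $h\mapsto P^q(e^{-w}h)$ therefore has norm at most $e^{-p/10}$, and

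$$\mathbb E\exp\Big(-\sum_{j=1}^Jw(X_{i_j})\Big)\le e^{-Jp/10}.$$

So $(10n/J,0)$ is admissible, and $10n/J\le100q$.

*$\beta$-mixing.* Let $\eta(x)=\|P^q(x,\cdot)-\Phi\|_{TV}$. Since $e^{-w}\le1-w/2$,

$$\mathbb E\big[e^{-w(X_{i_j})}\mid\mathcal F_{i_{j-1}}\big]\le\exp\Big(-\frac{p-\eta(X_{i_{j-1}})}2\Big).$$

Successive conditioning gives (4) with $\tau=2n/J\le20q$ and $\zeta_B=(n/J)\sum_{j=0}^{J-1}\eta(X_{i_j})$. The expectation of $\zeta_B$ is $n\beta_q$. ∎

**5.5. Proof of Theorem 5.** Let $k=\lfloor D/4\rfloor$ and $\ell=\tau\wedge\lfloor\sqrt{n/k}\rfloor$. Then $k\ge D/7$, $\ell\ge2$, $k\ell^2\le n$ and $\ell^2\ge\tau\wedge(n/D)$.

*The chains.* We first describe a finite chain. Its states are a resting state $o$ and the triples $(j,t,e)$ with $1\le j\le k$ and $0\le e\le t\le\ell-1$. The state $(j,t,e)$ means that coin $j$ has been tossed $t$ times and has shown $e$ heads.

At each time $i$, an independent label $\xi_i$ is drawn. It equals each $j\in\{1,\dots,k\}$ with probability $1/n$, and $0$ otherwise. The state at time $i$ is obtained as follows.

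- If $\xi_i=j\ge1$, the chain jumps to $(j,0,0)$, whatever its previous state.
- If $\xi_i=0$ and the previous state is $o$ or has $t=\ell-1$, the chain goes to $o$.
- If $\xi_i=0$ and the previous state is $(j,t,e)$ with $t<\ell-1$, coin $j$ is tossed. The chain goes to $(j,t+1,e+1)$ on heads and to $(j,t+1,e)$ on tails.

Coin $j$ has a parameter $\vartheta_j\in[0,1]\cup\{\ast\}$. The probability of heads is $\vartheta_j$ if $\vartheta_j\in[0,1]$, and $(e+1)/(t+2)$ if $\vartheta_j=\ast$.

Represent $o$ by $[0,1/2]$, and the other states by disjoint intervals of length $1/(k\ell(\ell+1))$ that fill $(1/2,1]$. Let $X_i$ be drawn uniformly, with fresh randomness, in the interval of the current state. This defines a family $\mathcal S$ of transition densities on $[0,1]$.

*Properties (i) and (ii).* The transitions that involve no toss contribute a fixed function to $\sqrt s$. Those that toss coin $j$ have a support disjoint from all the others. They contribute either $\sqrt{\vartheta_j}\,u_j+\sqrt{1-\vartheta_j}\,v_j$ or $u_j^\ast$, for three fixed functions $u_j,v_j,u_j^\ast$. Thus $\sqrt s$ lies in a fixed space $V$ of dimension at most $3k+1\le D$.

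If one of $\xi_1,\dots,\xi_\ell$ is non-zero, the state at time $\ell$ depends only on the last such label and on the later tosses. Otherwise this state is $o$. Hence $P^\ell(x,\cdot)$ does not depend on $x$, and it is the invariant law $\Phi$. The same then holds for $P^\tau$.

Each triple has stationary probability at most $1/n$. The density of $\Phi$ is therefore at most $2\vee(k\ell(\ell+1)/n)\le2$. Two copies of the chain that both start in $o$ can be coupled from time $1$ on, so

$$\beta_q\le2\,\Phi\big((1/2,1]\big)\le\frac{2k\ell}n\le\frac{\tau D}{2n}.$$

*Coins used exactly once.* Realize the stationary chain with labels indexed by $\mathbb Z$. The observations depend only on the labels at times $1-\ell,\dots,n$. Let $G_j$ be the event that the label $j$ appears exactly once among these, at a time $i\in\{0,\dots,n-\ell+1\}$, and that it is followed by $\ell-1$ zeros. Since $k\ell\le n/2$,

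$$\mathbb P(G_j)=\frac{n-\ell+2}{n}\Big(1-\frac kn\Big)^{\ell-1}\Big(1-\frac1n\Big)^n\ge\frac1{16}.\tag{9}$$

*Property (iii).* Draw the $\vartheta_j$ independently of each other and of the labels. Each is equal to $\ast$ with probability $1/2$, and is uniform on $[0,1]$ otherwise.

Fix $j$, and condition on the labels and on the other parameters. On $G_j$, the observations depend on $\vartheta_j$ only through one run of $\ell-1$ tosses. By Laplace's rule of succession, this run has the same law under $\vartheta_j=\ast$ as under a uniform $\vartheta_j$. We may therefore generate the experiment in the following order:

1. draw $U$ uniformly on $[0,1]$;
2. generate the observations with $\vartheta_j=U$;
3. decide by an independent fair coin whether the true value of $\vartheta_j$ is $U$ or $\ast$.

The estimator does not depend on the last step. Let $s_U$ and $s_\ast$ be the two possible densities. Let $x=X_{i+t}$, where $0\le t\le\ell-2$, and let $p_t=(e+1)/(t+2)$ be computed from the state of $x$. The loss at $x$, averaged over the last step, is

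$$\frac12\big\|\sqrt{\hat s}-\sqrt{s_U}\big\|_x^2+\frac12\big\|\sqrt{\hat s}-\sqrt{s_\ast}\big\|_x^2\ge\frac14\big\|\sqrt{s_U}-\sqrt{s_\ast}\big\|_x^2\ge\frac{(U-p_t)^2}{32}.\tag{10}$$

We used $1-k/n\ge1/2$ and $|\sqrt U-\sqrt{p_t}|\ge|U-p_t|/2$.

The number $e$ of heads is uniform on $\{0,\dots,t\}$. Given $e$, the variable $U$ has mean $p_t$ and variance $p_t(1-p_t)/(t+3)$. It follows that $\mathbb E(U-p_t)^2=1/(6(t+2))$.

Runs of different coins occupy disjoint sets of times. By (9) and (10), the Bayes risk satisfies

$$2n\,\mathbb E\big[H^2(s,\hat s)\big]\ge\frac{k}{16\cdot192}\sum_{t=0}^{\ell-2}\frac1{t+2}\ge c\,k\log\ell.$$

Since $k\ge D/7$ and $\ell^3\ge1+\ell^2\ge1+\tau\wedge(n/D)$, this proves (iii). ∎

**5.6. Proof of Corollary 2.** Enlarging $V$ if necessary, we may assume for the upper bounds that $\dim V=D$. Theorem 3 and Proposition 1(c), with $\kappa=2$, bound the risk by $C(D/n)(1+\log\tau_n(D))$. Proposition 2 then gives the upper bound in (a). It also gives $\tau_n(D)\le21q^\star$ in case (b).

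The lower bound in (a) is Theorem 5. For (b), apply Theorem 5 with $\tau=q^\star$. Its chains satisfy $\beta_q=0$ for $q\ge q^\star$. For $q<q^\star$,

$$\beta_q\le\frac{q^\star D}{2n}\le\frac{(q^\star-1)D}{n}<\bar\beta_{q^\star-1}\le\bar\beta_q.$$

They therefore belong to $\mathcal C$. Finally $q^\star\le\lceil n/D\rceil$, so that $1+q^\star\wedge(n/D)\ge q^\star$. ∎

**5.7. Proof of Proposition 6.** We modify the construction of Section 5.5. Take $k=\lfloor D/4\rfloor$ and $\ell=\tau\wedge\lfloor n/(2k)\rfloor\ge2$. The states other than $o$ are now the pairs $(j,b)$, where $b$ is a binary word of length at most $\ell-1$. They are represented by intervals of equal length. A label $j$ sends the chain to $j$ with the empty word, and a toss appends one bit to $b$.

If $\vartheta_j=\ast$, the appended bit is fair. Otherwise $\vartheta_j$ is a word of length $\ell-1$, and the appended bit is $1$ exactly when $\vartheta_j\ge b10\cdots0$ in lexicographic order. In the latter case a complete run spells out $\vartheta_j$.

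As before, $t_{\rm mix}\le\ell$ and (9) holds. A run has the same law under $\ast$ as under a uniformly distributed word $U$. At each toss of the run,

$$\big\|\sqrt{s_U}-\sqrt{s_\ast}\big\|_x^2=(1-k/n)(2-\sqrt2)\ge\tfrac14 .$$

The first inequality in (10) then bounds the Bayes risk from below by $ck(\ell-1)/n$, which is at least $c'\,((\tau D/n)\wedge1)$.

It remains to bound the dimension. Divide the transitions that involve a toss into $2k$ groups, according to the coin and to the appended bit. Outside these groups, $s$ does not depend on the parameters. On each group, $s$ depends on a single $\vartheta_j$ and is monotone in it, apart from the value $\ast$. The subgraphs therefore cut out at most five subsets of any three points lying above one group. A shattered set has at most two points above each group, hence at most $4k\le D$ points. ∎
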